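\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\bp}{{\bf p}}
\newcommand{\bk}{{\bf k}}
\newcommand{\avg}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Central Line in the Dynamic Structure Factor of a Normal Fermi Gas\\ with the Full Collision Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic structure factor of a two-component normal Fermi gas is derived from the Boltzmann equation, with no relaxation time approximation and no truncation of moments.
We show that a series in the number of collisions converges geometrically at every temperature, wave number and frequency.
For the nearly collisionless degenerate gas we evaluate the spectrum explicitly, with an error bound.
We find that a new central line takes the place of the Rayleigh peak in this regime.
Head-on collisions produce a logarithmic dip at $\omega=0$ in the density spectrum and a logarithmic peak in the spin spectrum.
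To leading order, both have the relative size $(q\ell)^{-1}\ln\min(q\ell,T_{\rm F}/T)$, where $\ell$ is the mean free path.
The line is the dominant effect of collisions at the center of the spectrum, and the relaxation time approximation misses it.
\end{abstract}

\maketitle

\section{Introduction}

A density wave in a normal Fermi gas behaves differently according to whether its wavelength is longer or shorter than the mean free path $\ell$.
In the hydrodynamic regime $q\ell\ll1$, the dynamic structure factor $S(q,\omega)$ consists of the Brillouin peaks of first sound and a central Rayleigh peak due to heat diffusion.
In the collisionless regime $q\ell\gg1$, it consists of a smooth particle--hole continuum and, for repulsive interactions, the zero sound peak~\cite{Landau,AK}.

The change from first to zero sound was observed long ago in liquid $^3$He~\cite{Abel}.
More recently, Huang {\it et al.} measured the density response of a uniform atomic Fermi gas while tuning it between the two regimes~\cite{Huang}.

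Watabe and Nikuni calculated $S(q,\omega)$ through this crossover at finite temperature~\cite{WN}.
They replaced the collision integral by a single relaxation time and solved a truncated set of moment equations.
In their results the Rayleigh peak fades as collisions become rare.
They also noted that, outside the hydrodynamic regime, their spectrum below $\omega=qv_{\rm F}$ depends on the number of moments retained.
Conserving relaxation time models can be solved without truncation~\cite{Mermin,Atwal}, but they discard the angular structure of the collisions.

The full collision integral has been treated in several ways.
Transport coefficients at low temperature are known exactly~\cite{Jensen,Sykes}, and so is the leading dispersion of first sound~\cite{Repplinger}.
The response in the crossover was obtained numerically by polynomial expansions in Ref.~\cite{Huang} and by Taillat and Kurkjian~\cite{TK}.
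The latter authors also derived the damping of zero sound, which lies outside the continuum, to first order in the collision rate.
For classical gases, the first collisional correction to the ideal gas spectrum is known~\cite{KCS,Miyazaki}.

Collisions between opposite momenta are special in a degenerate gas.
In two dimensions they enhance the corrections to ballistic conductance~\cite{Nagaev} and lead to tomographic transport~\cite{Ledwith}.
In three dimensions they leave a weaker alternation between the relaxation rates of even and odd harmonics~\cite{Repplinger,Musser}, whose effect on the transverse conductivity was studied in Ref.~\cite{Musser}.
To our knowledge, it has not been noticed that this alternation makes the spectrum singular at the center of the continuum.

In the present paper, we obtain $S(q,\omega)$ from the full collision integral as a series that converges throughout the crossover.
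We then evaluate it in the region left uncertain in Ref.~\cite{WN}.
Our main result is that, for small $1/q\ell$, $T/T_{\rm F}$ and $\omega/qv_{\rm F}$,
\begin{equation}
\frac{S}{S_0}\simeq1\mp\frac{1}{q\ell}\ln\min\left(q\ell,\frac{T_{\rm F}}{T},\frac{qv_{\rm F}}{|\omega|}\right).
\end{equation}
Here $S_0$ is the collisionless spectrum, and the upper and lower signs refer to density and spin.
The complete line shape, including the constant under the logarithm and an error bound, is given in Eqs.~(\ref{main}) and (\ref{line}).

Section~\ref{II} sets up the linearized equation and establishes three properties of the collision integral.
Section~\ref{III} gives results that hold over the whole crossover.
Section~\ref{IV} derives the central line.
Section~\ref{V} discusses its origin, and Sec.~\ref{VI} concludes.

\section{Collision Integral and Dynamic Structure Factor}\label{II}

We consider equal populations of two spin states with the coupling $g=4\pi\hbar^2a/m$.
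The Boltzmann equation is
\begin{align}
&\partial_tf_\sigma+\frac{\bp}{m}\cdot\nabla_{\bf r}f_\sigma-\nabla_{\bf r}(gn_{-\sigma}+U_\sigma)\cdot\nabla_{\bp}f_\sigma={\cal I}_\sigma,\\
&{\cal I}_\sigma(\bp_1)=\frac{2\pi g^2}{\hbar}\int\frac{d\bp_2d\bp_3}{(2\pi\hbar)^6}\,\delta(E_1+E_2-E_3-E_4)\nonumber\\
&\qquad\qquad\times[(1-f_1)(1-f_2)f_3f_4-f_1f_2(1-f_3)(1-f_4)],
\end{align}
where $E_i=p_i^2/2m$ and $\bp_4=\bp_1+\bp_2-\bp_3$.
Particles 1 and 3 have spin $\sigma$, and particles 2 and 4 have spin $-\sigma$.

From now on, momenta are in units of $p_{\rm F}$ and ${\bf q}$ lies along the $z$ axis.
We define
\[
\theta=\frac{T}{T_{\rm F}},\qquad s=\frac{\omega}{qv_{\rm F}},\qquad x=\frac{p^2-\mu}{\theta},
\]
where $\mu$ is the chemical potential in units of $E_{\rm F}$, without the mean-field shift.
At low temperature $\mu=1+O(\theta^2)$.
The equilibrium distribution is $f=1/(e^x+1)$, and we put $h=\sqrt{f(1-f)}=1/[2\cosh(x/2)]$.
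We write $\delta f_\uparrow=\pm\delta f_\downarrow=h^2\phi/k_{\rm B}T$ and $U_\uparrow=\pm U_\downarrow=U$.
The upper sign always denotes the density channel and the lower sign the spin channel.
The scalar product is
\begin{equation}
\langle\phi,\psi\rangle=\int d\Gamma\,h^2\phi^*\psi,\qquad d\Gamma=\frac{d\bp}{2\pi\theta}=p\,dx\,\frac{d\hat\bp}{4\pi}.
\end{equation}

On the energy shell, $f_1f_2(1-f_3)(1-f_4)=h_1h_2h_3h_4$.
The linearized collision integral is therefore governed by the measure
\[
dM\propto h_1h_2h_3h_4\,\delta(\bp_1+\bp_2-\bp_3-\bp_4)\,\delta(x_1+x_2-x_3-x_4)\prod_id\bp_i .
\]
We use $\int d\hat\bp\,d\hat\bp'\,\delta(\bk-\bp+\bp')=2\pi/(kpp')$, valid for $|p-p'|<k<p+p'$, once for each pair of particles.
With a suitable normalization this gives
\begin{equation}
\int dM\,\Psi(\bp_1,\bp_j)=\int dx_1dx_2dx_3\,h_1h_2h_3h_4\int_{k_-}^{k_+}\frac{dk}{2}\,\overline{\Psi},
\label{measure}
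\end{equation}
where the bar is the average over common rotations of $\bp_1$ and $\bp_j$.
The variable $k$ and its limits are
\begin{align*}
j=3:&\quad k=|\bp_1-\bp_3|,\quad k_-=\max(|p_1-p_3|,|p_2-p_4|),\quad k_+=\min(p_1+p_3,p_2+p_4),\\
j=2:&\quad k=|\bp_1+\bp_2|,\quad k_-=\max(|p_1-p_2|,|p_3-p_4|),\quad k_+=\min(p_1+p_2,p_3+p_4).
\end{align*}
By energy conservation, the pair with the smaller sum has the larger difference.
Hence $k_+-k_-=2\min_ip_i$ in both cases.

Define the operators $K_j$ by $\langle\phi,K_j\psi\rangle=\int dM\,\phi^*(\bp_1)\psi(\bp_j)$, so that $K_4=K_3$.
The linearized collision operator is
\begin{equation}
L=\nu-K,\qquad K=\lambda_3K_3+\lambda_2K_2,
\end{equation}
with $(\lambda_3,\lambda_2)=(2,-1)$ for density and $(0,1)$ for spin.
The collision frequency is
\begin{equation}
\nu(p_1)=\int dx_2dx_3\,\frac{h_2h_3h_4}{h_1}\,\frac{\min_ip_i}{p_1}.
\label{nu}
\end{equation}
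We have $\langle\phi,L\phi\rangle=\frac14\int dM\,|\phi_1\pm\phi_2-\phi_3\mp\phi_4|^2\ge0$, and $L1=0$ in both channels.

The linearized Boltzmann equation reads
\begin{equation}
[\gamma L+i(p_z-s)]\phi=-ip_z(U\pm g\,\delta n/2),\qquad
\gamma=\frac{4ma^2(k_{\rm B}T)^2}{\pi\hbar^3qv_{\rm F}}.
\end{equation}
Here $\delta n=\delta n_\uparrow\pm\delta n_\downarrow={\cal N}\langle1,\phi\rangle$, and ${\cal N}=mp_{\rm F}/\pi^2\hbar^3$ is the density of states.
Solving for $\phi+U\pm g\,\delta n/2$, we find
\begin{align}
\chi&=\frac{\delta n}{U}=-\frac{{\cal N}\,\Pi}{1+F\Pi},\qquad \Pi=\langle1,1\rangle+isG,\\
G(s)&=\langle1,[\gamma L+i(p_z-s)]^{-1}1\rangle,
\end{align}
where $F=\pm2k_{\rm F}a/\pi$.
We assume stability, $1+F\langle1,1\rangle>0$.
For $\hbar\omega\ll k_{\rm B}T$, the fluctuation--dissipation theorem gives
\begin{equation}
S(q,\omega)=\frac{{\cal N}k_{\rm B}T}{\pi\hbar qv_{\rm F}}\,\frac{{\rm Re}\,G(s)}{|1+F\Pi(s)|^2}.
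\label{S}
\end{equation}
The problem is thus to determine $G$.
We need three properties of the collision integral.

First, $K_3$ controls $K_2$.
For real $\phi$, let
\[
J(\bk,\Delta)=\int d\bp\,(h\phi)(\bp)\,h(\bp-\bk)\,\delta\big(\Delta-p^2+(\bp-\bk)^2\big).
\]
Up to a common positive factor, $\langle\phi,K_4\phi\rangle$ equals $\int J(\bk,\Delta)^2$ and $\langle\phi,K_2\phi\rangle$ equals $\int J(\bk,\Delta)J(-\bk,-\Delta)$.
The Cauchy--Schwarz inequality gives $-K_3\le K_2\le K_3$.
The same inequality in $L^2(dM)$ gives $K_3\le\nu$.
Together with $L\ge0$, this yields in both channels
\begin{equation}
-\nu\le K\le\nu,\qquad K=K_3^{1/2}BK_3^{1/2}\quad\text{with }\|B\|\le3.
\label{order}
\end{equation}

Second, let $K_3$ act on $h\phi\in L^2(d\Gamma)$.
By Eq.~(\ref{measure}), its kernel is $|\bp_1-\bp_3|^{-1}$ times an integral of $h_2h_4$ over part of the $x_2$ axis.
Extending the integral to the whole axis gives
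\begin{equation}
0\le K_3(\bp,\bp')\le\frac{b(x-x')}{|\bp-\bp'|}\le\frac{2b(x-x')}{p'\,|\hat\bp-\hat\bp'|},\qquad b(y)=\frac{y}{2\sinh(y/2)}.
\label{kernel}
\end{equation}
Thus $\int d\Gamma'K_3(\bp,\bp')\le2\pi^2$, and $K_3$ is bounded.

Third, $\nu$ is bounded below.
The weight $h_2h_3h_4/h_1$ in Eq.~(\ref{nu}) is at least $f_2(1-f_3)(1-f_4)$, and also at least $(1-f_2)f_3f_4$.
Keeping only $2\le p_2^2\le4$ and $p_3,p_4\ge1$ shows that $\nu\ge c(T)(1+p)$ with $c(T)>0$ at every temperature.
For small $\theta$ we keep $0\le x_2\le1$, and take $0\le x_3\le x_1+x_2$ if $x_1\ge0$, or $x_1\le x_3\le x_2$ if $x_1<0$.
These regions have area $|x_1|+1/2$, so
\begin{equation}
\nu\ge c\,\frac{1+|x|}{\max(1,p)}\ge c',
\label{nulow}
\end{equation}
with positive constants independent of $\theta$.

\section{Dynamic Structure Factor from the Collisionless to Hydrodynamic Regime}\label{III}

\subsection{Collision series}

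Let $R=[\gamma\nu(p)+i(p_z-s)]^{-1}$ be the propagator between collisions.
Iteration in $K$ gives the familiar multiple-collision expansion
\begin{equation}
G(s)=\sum_{n=0}^\infty\gamma^n\langle1,R(KR)^n1\rangle.
\label{series}
\end{equation}
We now show that it converges however frequent the collisions are.

Put $Q=\nu^{-1/2}K\nu^{-1/2}$ and $Y=\gamma\nu R$.
The $n$th term is then $\gamma^{-1}\langle\nu^{-1/2},(YQ)^nY\nu^{-1/2}\rangle$.
The kernel (\ref{kernel}) is weakly singular and $\nu\to\infty$ at large $p$, so $\nu^{-1/2}K_3\nu^{-1/2}$ is compact.
By Eq.~(\ref{order}), $Q$ is compact and $\|Q\|\le1$.

The compact operator $YQ$ attains its norm.
Since $|Y|<1$ except on the plane $p_z=s$, this norm is less than one.
Moreover, $Y$ is strongly continuous in $s$ and tends strongly to zero as $|s|\to\infty$.
By compactness of $Q$, the same holds for $YQ$ in norm.
It follows that $\rho=\sup_s\|YQ\|<1$.
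Therefore, for every $T>0$, $q>0$ and real $\omega$,
\begin{equation}
\left|G-\sum_{n<N}\gamma^n\langle1,R(KR)^n1\rangle\right|\le\frac{\langle1,\nu^{-1}\rangle}{\gamma(1-\rho)}\,\rho^N.
\end{equation}
Every term contains all angular harmonics.
The ratio $\rho$ is independent of $\omega$, but it approaches one as $q\to0$, so the convergence is slow deep in the hydrodynamic regime.

\subsection{Rayleigh peak}

At $\omega=0$ in the density channel, the hydrodynamic side is better handled by a variational principle of the kind used in rarefied gas dynamics~\cite{Cercignani}.
The null space of $L$ is spanned by the collision invariants $1$, $\bp$ and $p^2$ (see, e.g., Ref.~\cite{Sampaio}).
Since $Q$ is compact, $L$ has a bounded inverse on the complement of this space.

Write $(\gamma L+ip_z)^{-1}1=e+io$, where $e$ is real and even in $\bp$, and $o$ is real and odd.
Then $\gamma Le=1+p_zo$ and $\gamma Lo=-p_ze$.
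These equations make $(e,o)$ a saddle point of
\[
2\langle1+p_zo,e\rangle-\gamma\langle e,Le\rangle+\gamma\langle o,Lo\rangle,
\]
which is concave in $e$ and convex in $o$.
The value at the saddle point is $G(0)$.
Eliminating either function gives
\begin{align}
G(0)&=\max_e\left[2\langle1,e\rangle-\gamma\langle e,Le\rangle-\gamma^{-1}\langle p_ze,L^{-1}p_ze\rangle\right]\label{max}\\
&=\min_o\left[\gamma\langle o,Lo\rangle+\gamma^{-1}\langle1+p_zo,L^{-1}(1+p_zo)\rangle\right],\label{min}
\end{align}
where the argument of $L^{-1}$ must be orthogonal to the invariants.
Rescaling $e$ by $\gamma$ or $1/\gamma$ in Eq.~(\ref{max}) shows that $G(0)/\gamma$ is nonincreasing in $\gamma$ and that $\gamma G(0)$ is nondecreasing.
Hence, at any temperature, $S(q,0)$ is nonincreasing in $q$ and $q^2S(q,0)$ is nondecreasing.

Let $w=p^2-\langle p_z^2,p^2\rangle/\langle p_z^2,1\rangle$ be the heat mode.
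The quantity $\kappa=\langle p_zw,L^{-1}p_zw\rangle$ is the exact thermal conductivity in reduced units.
We insert $e\propto w$ in Eq.~(\ref{max}), and
\[
o_0=-\frac{\langle1,1\rangle}{\langle p_z,p_z\rangle}\,p_z-\frac{\langle1,w\rangle}{\kappa}\,L^{-1}p_zw
\]
in Eq.~(\ref{min}).
The function $\sigma_0=1+p_zo_0$ is orthogonal to the invariants, and we obtain
\begin{equation}
\gamma\frac{\langle1,w\rangle^2}{\kappa}\le G(0)\le\gamma\frac{\langle1,w\rangle^2}{\kappa}+\frac{\langle\sigma_0,L^{-1}\sigma_0\rangle}{\gamma}.
\end{equation}
In Eq.~(\ref{S}), the left-hand side gives the hydrodynamic height of the Rayleigh peak, proportional to $q^{-2}$.
This height is thus a lower bound on $S(q,0)$ at every $q$, and the excess over it is bounded by a constant independent of $q$.

\section{Dynamic Structure Factor in Collisionless Regime}\label{IV}

In a degenerate gas, Eq.~(\ref{nu}) tends to the standard form~\cite{AK,Repplinger}
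\[
\nu_0(x_1)=\int_{\mathbb R^2}dx_2dx_3\,\frac{h_2h_3h_4}{h_1}=\frac{\pi^2+x_1^2}{2},
\]
whose thermal average is $\int dx\,h^2\nu_0=2\pi^2/3$.
We define the mean free path through this average:
\begin{equation}
\epsilon\equiv\frac1{q\ell}=\frac{2\pi^2}{3}\gamma=\frac{2\pi}{3}(k_{\rm F}a)^2\theta^2\frac{k_{\rm F}}{q}.
\end{equation}
We also write
\begin{equation}
\Lambda=\ln(1/\epsilon),\qquad\delta=(\epsilon+\theta)^{1/2}\Lambda,\qquad\eta=\theta\Lambda+\epsilon\Lambda^2.
\end{equation}
Throughout this section, $|s|\le1/2$, $\epsilon\le1/3$, and $\delta$ is below a small absolute constant.
This allows $\epsilon$ and $\theta$ to tend to zero with any power-law relation between them.
The constants $C$, and those implied by $O(\cdot)$, do not depend on $s$, $\epsilon$ or $\theta$.
Note that $\sqrt\eta\le\delta$ and $\eta\Lambda\le C\delta$.
Since $G(-s)=G(s)^*$, we take $s\ge0$.

We call the region where all $|x_i|\le4\Lambda$ the thermal shell.
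Energy conservation implies $h_1h_2h_3h_4\le\exp(-\max_i|x_i|)$, so the measure $dM$ has mass $O(\Lambda^3\epsilon^4)$ outside the shell.
Equation~(\ref{nulow}) gives $|R|\le C/\epsilon$.
Collisions outside the shell therefore contribute only $O(\Lambda^3\epsilon^2)$ to $\int dM\,|R_1R_j|$.

Inside the shell,
\begin{equation}
p=1+O(\eta),\qquad\nu=\nu_0[1+O(\eta)],\qquad\gamma\nu=O(\eta).
\label{shell}
\end{equation}
To see the second relation, note that $\min_ip_i/p_1$ in Eq.~(\ref{nu}) never exceeds one, and equals $1+O(\eta)$ when all $|x_i|\le8\Lambda$.
The remaining region contributes $O(\Lambda\epsilon^4)$, because $h_2h_3h_4/h_1\le2\exp(|x_1|-\max_i|x_i|)$.

\subsection{Free propagation}

Put $z=s+i\gamma\nu(p)$, so that $R=i/(z-p_z)$.
With $Q_0(y)=\frac12\ln[(y+1)/(y-1)]$, the term $n=0$ and its collisionless limit are
\[
\langle1,R1\rangle=i\int dx\,h^2Q_0(z/p),\qquad G_0(s)=i\int dx\,h^2Q_0(s/p+i0).
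\]
The region $|x|>4\Lambda$ contributes $O(\epsilon^2)$ to each.
For the first integral this follows from $|R|\le C/\epsilon$.
For the second it follows from the Cauchy--Schwarz inequality, since $\int dx\,h^2|Q_0|^2\le C$.
Indeed, $Q_0$ is bounded for $p\ge3/4$, while for $p<3/4$ its singularity is logarithmic and $h^2/\theta$ is bounded.
In the shell we expand with $Q_0'(y)=1/(1-y^2)$ and obtain
\begin{equation}
\langle1,R1\rangle=G_0(s)-\frac{\epsilon}{1-s^2}+O(\epsilon\eta).
\label{zero}
\end{equation}

\subsection{One collision}

The term $n=1$ is $\gamma\sum_j\lambda_j\int dM\,R(\bp_1)R(\bp_j)$.
Its rotational average can be done exactly.
Let $\vartheta$ be the angle between $\bp$ and $\bp'$, and put $z/p=\sin\alpha$ and $z'/p'=\sin\alpha'$.
We combine the two denominators with a Feynman parameter $y$.
The average of $(A-{\bf b}\cdot{\bf e})^{-2}$ over unit vectors ${\bf e}$ is $(A^2-{\bf b}^2)^{-1}$, so
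\begin{align}
\overline{RR'}&=\frac1{pp'}\int_0^1\frac{dy}{y^2\cos^2\alpha+(1-y)^2\cos^2\alpha'+2y(1-y)(\cos\vartheta-\sin\alpha\sin\alpha')}\nonumber\\
&=\frac{\Omega(t)}{pp'\,t\cos\alpha\cos\alpha'},
\label{RR}
\end{align}
where
\begin{equation}
\Omega(t)=\frac{\arccos t}{\sqrt{1-t^2}},\qquad t=\frac{\sqrt D}{2\sqrt{pp'\cos\alpha\cos\alpha'}},\qquad D=2pp'[\cos\vartheta+\cos(\alpha+\alpha')].
\end{equation}
The integral is elementary for imaginary $\alpha$ and $\alpha'$, where $0<t\le1$.
The result extends by analyticity to the values that occur in the shell.
For this, note that $\Omega$ is analytic for ${\rm Re}\,t>-1$.
Also, $D$ avoids $(-\infty,0]$ when ${\rm Im}(\alpha+\alpha')>0$ and $|{\rm Re}(\alpha+\alpha')|<\pi$.

For $s\ge0$ we have ${\rm Im}\,D\le0$, so $\sqrt D$ lies in the closed fourth quadrant.
All square roots below that can be small are taken in this quadrant.
Any two of them satisfy $|\sqrt A+\sqrt{A'}|\ge|\sqrt A-\sqrt{A'}|$, and hence
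\begin{equation}
|\sqrt A-\sqrt{A'}|^2\le|A-A'|.
\label{root}
\end{equation}

We split $\Omega(t)/t=\pi/2t+\Omega_1(t)$, where $\Omega_1(t)=[\Omega(t)-\pi/2]/t$ is also analytic for ${\rm Re}\,t>-1$.
In the shell,
\begin{equation}
\overline{RR'}=\frac{\pi[1+O(\eta)]}{\sqrt{1-s^2}\,\sqrt D}+\frac{1+O(\eta)}{1-s^2}\,\Omega_1(t),
\label{split}
\end{equation}
and the factors $1+O(\eta)$ do not depend on $k$.
The limits of integration are $k_-=O(\eta)$ and $k_+=2+O(\eta)$.
By Eq.~(\ref{root}), $t$ differs by $O(\sqrt\eta)$ from
\[
t_s(d)=\sqrt{\frac{d^2-s^2}{1-s^2}},
\]
where $d^2=1-k^2/4$ for $j=3$ and $d=k/2$ for $j=2$.
In the second term of Eq.~(\ref{split}) we may therefore set $\eta=0$, with an error $O(\sqrt\eta)$.
The first term is integrated exactly, and we write $\bar\alpha=(\alpha+\alpha')/2$.

For $j=3$,
\[
D=k_*^2-k^2,\qquad k_*^2=(p_1+p_3)^2-4p_1p_3\sin^2\bar\alpha=4(1-s^2)+O(\eta).
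\]
A primitive of $D^{-1/2}$ is $i\ln(\sqrt D-ik)$.
Both $\sqrt D$ and $-ik$ lie in the fourth quadrant, so $|\sqrt D-ik|^2\ge|D|+k^2\ge|k_*|^2$.
The logarithm is thus regular at both limits, and Eq.~(\ref{root}) gives
\begin{equation}
\int_{k_-}^{k_+}\frac{dk}2\,\overline{R_1R_3}=B_3(s)+O(\sqrt\eta),\qquad
B_3(s)=\frac1{1-s^2}\int_0^1dy\,\left.\frac{\Omega(t)}{t}\right|_{t=t_s(\sqrt{1-y^2})}.
\label{j3}
\end{equation}

For $j=2$,
\[
D=k^2-k_*^2,\qquad k_*^2=(p_1-p_2)^2+4p_1p_2\sin^2\bar\alpha,
\]
and a primitive of $D^{-1/2}$ is $\ln(k+\sqrt D)$.
At the upper limit, $k+\sqrt D=2(1+\sqrt{1-s^2})+O(\sqrt\eta)$.
At the lower limit, which corresponds to head-on collisions, this quantity is small and we need its relative accuracy.
Define
\begin{align}
&u=\frac\theta4|x_1-x_2|,\qquad v=\frac\theta4\max(|x_1-x_2|,|x_3-x_4|),\nonumber\\
&\zeta=s+i\epsilon r,\qquad r=\frac{3(2\pi^2+x_1^2+x_2^2)}{8\pi^2},\qquad Z=v+\sqrt{v^2-u^2-\zeta^2}.
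\label{Z}
\end{align}
Equation~(\ref{shell}) shows that $|p_1-p_2|$, $k_-$ and $\sqrt{p_1p_2}\sin\bar\alpha$ equal $2u$, $2v$ and $\zeta$, each up to a factor $1+O(\eta)$.
For the last one we use $\sin\alpha+\sin\alpha'=2\sin\bar\alpha\cos[(\alpha-\alpha')/2]$ and the fact that $z_1$ and $z_2$ lie in the same quadrant.
Hence, at $k=k_-$,
\[
D=4(v^2-u^2-\zeta^2)+O(\eta)(v^2+|\zeta|^2).
\]
Since $|Z|^2\ge v^2+|v^2-u^2-\zeta^2|$ and $u\le v$, we also have
\begin{equation}
\max(v,|\zeta|)\le|Z|\le2v+|\zeta|.
\label{Zbound}
\end{equation}
Equations~(\ref{root}) and (\ref{Zbound}) show that $k_-+\sqrt D=2Z[1+O(\sqrt\eta)]$ and that $|\ln Z|\le C\Lambda$.
We conclude that
\begin{align}
\int_{k_-}^{k_+}\frac{dk}2\,\overline{R_1R_2}&=B_2(s)-\frac{\pi\ln Z}{2\sqrt{1-s^2}}+O(\delta),\label{j2}\\
B_2(s)&=\frac{\pi\ln(1+\sqrt{1-s^2})}{2\sqrt{1-s^2}}+\frac1{1-s^2}\int_0^1dy\,\Omega_1(t_s(y)).
\end{align}

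It remains to integrate Eqs.~(\ref{j3}) and (\ref{j2}) over the energies.
We denote this average by
\begin{equation}
\avg{A}=\frac3{2\pi^2}\int_{\mathbb R^3}dx_1dx_2dx_3\,h_1h_2h_3h_4\,A,\qquad x_4=x_1+x_2-x_3,
\end{equation}
so that $\avg1=1$.
Extending the integration from the shell to $\mathbb R^3$ changes $\avg{\ln Z}$ by $O(\Lambda^3\epsilon^4)$.

\subsection{Two or more collisions}

By Eq.~(\ref{order}), the $n$th term of the series is
\[
\gamma\,\langle K_3^{1/2}R^*,\,B({\cal T}B)^{n-1}K_3^{1/2}R\rangle,\qquad{\cal T}=\gamma K_3^{1/2}RK_3^{1/2}.
\]
Schur's test with the function $|R|^{1/2}$, followed by Eq.~(\ref{kernel}), gives
\begin{equation}
\|{\cal T}\|\le\gamma\,\big\||R|^{1/2}K_3|R|^{1/2}\big\|\le2\gamma\sup_{\bp}\int dx'\,b(x-x')V,\qquad
V=\int\frac{d\hat\bp'}{4\pi}\frac{|R(\bp')|}{|\hat\bp-\hat\bp'|}.
\end{equation}
Let $\xi=\hat p_z$ and $\xi'=\hat p'_z$.

For $p'\ge3/4$, we have $|R|\le C/(\epsilon+|\xi'-s/p'|)$ with $s/p'\le2/3$.
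Thus $R$ is bounded for $|\xi'|>3/4$.
For $|\xi'|\le3/4$, the azimuthal average of $|\hat\bp-\hat\bp'|^{-1}$ is at most $C(1+|\ln|\xi-\xi'||)$.
Integration over $\xi'$ gives $V\le C\Lambda^2$.

For $p'<3/4$, H\"older's inequality with exponents $3/2$ and $3$ gives $V\le C(p'\gamma^2\nu^2)^{-1/3}$.
Here $\nu\ge c/\theta$ by Eq.~(\ref{nulow}), and $p'=(\theta y)^{1/2}$ with $y=x'+\mu/\theta$.
Hence $V\le C\epsilon^{-2/3}\theta^{1/2}y^{-1/6}$, whose integral against $b$ is at most $C\epsilon^{-2/3}\theta^{1/2}$.

Combining the two ranges, we find
\begin{equation}
\|{\cal T}\|\le C(\epsilon\Lambda^2+\epsilon^{1/3}\theta^{1/2}),
\end{equation}
which is less than $1/6$ for small $\delta$.

The squared norms of $K_3^{1/2}R$ and $K_3^{1/2}R^*$ are at most $\int dM\,|R_1R_3|$.
In the shell, one angular integral gives $V\le C\Lambda^2$, the other gives $\int d\hat\bp\,|R|\le C\Lambda$, and $\int dx\,dx'\,hh'\,b(x-x')$ is finite.
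The squared norms are therefore $O(\Lambda^3)$.
The sum of all terms with $n\ge2$ is bounded by
\begin{equation}
C\epsilon\Lambda^3(\epsilon\Lambda^2+\epsilon^{1/3}\theta^{1/2})\le C\epsilon\delta.
\label{rest}
\end{equation}

\subsection{Central line}

Adding Eqs.~(\ref{zero}), (\ref{j3}), (\ref{j2}) and (\ref{rest}), we arrive at
\begin{equation}
G(s)=G_0(s)+\epsilon\left\{-\frac1{1-s^2}+\lambda_3B_3(s)+\lambda_2\left[B_2(s)-\frac{\pi\avg{\ln Z}}{2\sqrt{1-s^2}}\right]\right\}+O(\epsilon\delta),
\label{main}
\end{equation}
uniformly for $0\le s\le1/2$.
With Eq.~(\ref{S}), this determines the spectrum in the inner half of the continuum.

Near the center, Eq.~(\ref{root}) and the primitives above give $B_j(s)=B_j(0)+O(s)$.
At $s=0$ we use
\[
\int_0^{\pi/2}\frac{y\,dy}{\sin y}=2{\cal C},\qquad\int_0^1\left[\frac1{\sqrt{1-y^2}}-1\right]\frac{dy}y=\ln2,
\]
where ${\cal C}=0.91596\ldots$ is Catalan's constant.
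They give $B_3(0)=2{\cal C}$ and $B_2(0)=\pi\ln2-2{\cal C}$.

The collisionless value is ${\rm Re}\,G_0=(\pi/2)f(p=|s|)$, which equals $\pi/2$ up to terms exponentially small in $1/\theta$.
The denominator of Eq.~(\ref{S}) contains $G$ only through $sG$.
Because $|Z|\ge|s|$, collisions change it by $O(\epsilon|s\ln|s||)$.
For any fixed $F>-1$ and small $\theta$, the ratio to the collisionless spectrum is therefore
\begin{equation}
\frac{S(q,\omega)}{S_0(q,\omega)}=1\mp\frac{\Phi(s)-C_\pm}{q\ell}+O\big(\epsilon\delta+\epsilon|s\ln|s||\big),\qquad\Phi(s)=-\avg{\ln|Z|}.
\label{line}
\end{equation}
The error constant may now depend on $F$, and
\begin{equation}
C_+=\frac2\pi(6{\cal C}-1)-\ln4\simeq1.476,\qquad C_-=\frac2\pi(2{\cal C}+1)-\ln4\simeq0.417.
\end{equation}
The density and spin spectra have the same line shape $\Phi$ with opposite signs, and $\Phi$ does not depend on the mean field.

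From Eq.~(\ref{Zbound}),
\begin{equation}
\Phi(s)=\ln\frac1{\max(|s|,\epsilon,\theta)}+O(1).
\label{Phi}
\end{equation}
The line has two limiting forms.
For $\theta\ll\epsilon$, Eq.~(\ref{Zbound}) gives
\begin{equation}
\Phi(s)=-\tfrac12\avg{\ln(s^2+\epsilon^2r^2)}+O(\theta/\epsilon),
\end{equation}
so the width in $\omega$ is the collision rate $v_{\rm F}/\ell$.
Since $r\ge3/4$ and $\avg r=6/5$, the central value is $\ln(q\ell)-\avg{\ln r}$ with $\ln\frac34\le\avg{\ln r}\le\ln\frac65$.
For $\epsilon\ll\theta$, the width is instead $qv_{\rm F}T/T_{\rm F}$, and $\Phi(0)=\ln(T_{\rm F}/T)+O(1)$.

Finally, we check that the line stands out from the background $S_0(q,\omega)/S_0(q,0)=1+O(s^2)$.
Take $s_1=A\max(\epsilon,\theta)$ with a large fixed $A$.
Equations~(\ref{line}) and (\ref{Phi}) give
\[
\frac{S(s_1)}{S(0)}-1=\pm\epsilon\,[\ln A+O(1)]+O(s_1^2).
\]
The last term is negligible when $\theta^2\ll\epsilon\ll1$, that is, when
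\begin{equation}
(k_{\rm F}a)^2(T/T_{\rm F})^2\ll q/k_{\rm F}\ll(k_{\rm F}a)^2.
\label{window}
\end{equation}
In this window, and for small $\delta$, the density spectrum has a local minimum in $|s|<s_1$ and the spin spectrum has a local maximum there.

\section{Discussion}\label{V}

The origin of the line is as follows.
A static wave acts resonantly on particles that move along its wave fronts, with $p_z=0$.
The head-on partner of such a particle is resonant as well, whereas at nonzero frequency it is not.
Near the Fermi surface, pairs with total momentum $k$ have a collision phase space proportional to $1/k$, and the sum over resonant pairs diverges logarithmically.
The divergence is cut off by the detuning, the lifetime or the thermal spread of $k$.
These are the three scales in Eq.~(\ref{Z}).
A similar resonance between oppositely moving electrons was identified in two-dimensional contacts~\cite{Nagaev}.

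An excess of particles at $\bp$ removes partners of opposite spin at $-\bp$.
This lowers the density at $-\bp$ but raises the spin density there, which explains the two signs.
The numerical spin spectra of Ref.~\cite{TK} do show a maximum at $\omega=0$ in the crossover regime.
We have not found the logarithmic line shape, or the dip in the density spectrum, in earlier work.

The relaxation time approximation of Ref.~\cite{WN} replaces $K$ by a projection on the collision invariants.
Its one-collision term is a finite sum of products of single-particle integrals, which remain bounded at $s=0$.
It therefore gives a correction of order $1/q\ell$ with no logarithm.

Keeping the exact kernel for a fixed number of harmonics does not restore the logarithm either.
At $T\to0$, the Legendre moments of $K_2$ are proportional to $(-1)^l/(2l+1)$~\cite{Repplinger}.
The corresponding first-order term is $-\lambda_2\epsilon\sum_l(-1)^lQ_l(s+i0)^2$, where $Q_l$ are Legendre functions of the second kind.
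At $s=0$ the summands all have the same sign, and their size is asymptotically $\pi/(2l+1)$.
The line is thus built from harmonics up to $l\sim\min(q\ell,T_{\rm F}/T)$.

The line lies at $\hbar\omega\ll k_{\rm B}T$, where the Boltzmann equation applies.
For $q\ell=100$ and $T/T_{\rm F}\ll10^{-2}$, the leading terms of Eq.~(\ref{line}) give a dip of about $3\%$ and a spin peak of about $4\%$.
We have not evaluated the constant in the error bound, so these figures are asymptotic estimates.
The temperatures $T\gtrsim0.1T_{\rm F}$ of Ref.~\cite{Huang} are too high for a large logarithm.

Our derivation assumes a constant scattering amplitude.
The head-on amplitude acquires a Cooper logarithm at the next order in $k_{\rm F}a$~\cite{TK}, so the results apply to a real gas for $k_{\rm F}|a|\ln(T_{\rm F}/T)\ll1$.
In a general Fermi liquid such as $^3$He, we expect the weight of the line to measure the probability of head-on scattering.
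We have not proved this extension.

\section{Conclusion}\label{VI}

We obtained the dynamic structure factor of a normal Fermi gas from the full collision integral, as a series that converges from the collisionless to the hydrodynamic regime at any temperature.
The hydrodynamic Rayleigh height bounds the central intensity from below at every wave number.

For the nearly collisionless degenerate gas, we derived the spectrum for $|\omega|\le qv_{\rm F}/2$ explicitly, with a remainder smaller than $1/q\ell$.
Its center carries a logarithmic dip in the density channel and a logarithmic peak in the spin channel.
Both come from head-on collisions, and both exceed by a large logarithm the correction found in the relaxation time approximation.

\end{document}
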